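# A short proof of the Pfister–Sullivan weak Gibbs criterion for β-shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfister and Sullivan determined when an equilibrium measure on a two-sided β-shift, for a potential of bounded total oscillations, is weak Gibbs. This happens exactly when the runs of zeros in the β-expansion of 1 grow sublinearly. We give a short, self-contained proof. It rests on one observation about the language and one application of Jensen's inequality, and it treats every equilibrium measure directly. It also gives the exact exponential order of the measure of every cylinder, for every β.

## 1. Introduction

### Setting

Fix $\beta>1$ and put $q=\lceil\beta\rceil$ and $A=\{0,\dots,q-1\}$. Let $c=c_1c_2\cdots$ be the expansion of 1 defined by
$$r_0=1,\qquad c_{i+1}=\lceil\beta r_i\rceil-1,\qquad r_{i+1}=\beta r_i-c_{i+1}.$$
Then $c_1\ge1$, infinitely many digits of $c$ are nonzero, and every shift of $c$ is $\preceq c$ in the lexicographic order [Pa]. The two-sided β-shift is
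$$\Sigma=\{x\in A^{\mathbb Z}: x_kx_{k+1}\cdots\preceq c\ \text{ for all }k\in\mathbb Z\},$$
with the left shift $T$. Let $L$ be its language, including the empty word, and let $L_n$ be the set of words of length $n$ in $L$. For $w\in A^n$ write $[w]=\{x\in\Sigma:x_0\cdots x_{n-1}=w\}$. The all-zero sequence is denoted $\mathbf 0$.

Let $z_n$ be the number of consecutive zeros that follow $c_1\cdots c_n$ in $c$, and put $\bar z(n)=\max_{0\le k\le n}z_k$.

A function $\varphi$ on $\Sigma$ has *bounded total oscillations* if it has a continuous extension to $A^{\mathbb Z}$, also written $\varphi$, such that
$$D:=\sum_{j\in\mathbb Z}\delta_j<\infty,\qquad \delta_j:=\sup\{|\varphi(x)-\varphi(y)|:x_k=y_k\text{ for all }k\ne j\}.$$
Put $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ T^i$. The pressure is
$$p=\lim_{n\to\infty}\frac1n\log\sum_{w\in L_n}\sup_{[w]}e^{S_n\varphi}.$$
An *equilibrium measure* is an invariant probability measure $\nu$ on $\Sigma$ with $h(\nu)+\int\varphi\,d\nu=p$. It is *weak Gibbs for $\varphi-p$* if
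$$\sup_{x\in\Sigma}\big|\log\nu[x_0\cdots x_{n-1}]-S_n\varphi(x)+np\big|=o(n).$$

**Theorem A** (Pfister–Sullivan [PS2]). *Let $\beta>1$, let $\varphi$ have bounded total oscillations, and let $\nu$ be any equilibrium measure for $\varphi$.*

1. *If $\bar z(n)/n\to0$, then $\nu$ is weak Gibbs for $\varphi-p$.*
2. *If $\limsup \bar z(n)/n>0$, then $\nu$ is not weak Gibbs for $\varphi-p$.*

### Previous work

Pfister and Sullivan treated β-shifts with specification in [PS1]. They proved Theorem A in [PS2], using also ideas of Climenhaga, Thompson and Yamamoto [CTY]. Yamashita [Y] extended their method to a family of $(\kappa/\beta,\beta)$-shifts, which recovers Theorem A for $\beta>2$. I know of no other proof. The method has four stages.

1. A graph presentation and a suffix decomposition are used to build a map on words whose multiplicity is bounded independently of the length.
2. This map is used to compare two families of constrained partition functions in a large box.
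3. A limit of convex functions is differentiated. This gives bounds on $\nu[w]$ when the equilibrium measure is unique.
4. Uniqueness is removed by approximation in a Banach space of potentials, using the theorems of Mazur and of Lanford–Robinson.

### What is new

The proof below needs none of these four stages. We compare the measures of two cylinders directly, by replacing one word with another of the same length. A word that starts with a nonzero letter admits so many replacements that nothing outside it has to be changed. Shift invariance then handles all other words.

Replacement inequalities of this kind are due to García-Ramos and Pavlov [GP] for measures of maximal entropy, and to Hedges [H] for potentials of summable variation. Both extend work of Meyerovitch [M]. We do not use their theorems. The version we need, for bounded total oscillations, is Lemma 3, which we prove in a few lines from Jensen's inequality.

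Both parts of Theorem A come from one formula. For $w\in L$, let
$$\zeta(w)=\min\{k\ge0: w0^kd\in L\text{ for some letter }d\ne0\}$$
be the number of zeros forced after $w$. It is finite by Lemma 1 below.

**Theorem B.** *Let $\beta,\varphi,\nu$ be as in Theorem A, with no condition on $\bar z$. Then $\gamma:=p-\varphi(\mathbf 0)>0$, and there is a sequence $\eta_n\to0$ such that for all $w\in L_n$ and $x\in[w]$,*
$$\big|\log\nu[w]-S_n\varphi(x)+np+\gamma\,\zeta(w)\big|\le\eta_n\,\big(n+\zeta(w)\big).$$

The upper bound on $\nu[w]$ here is implicit in [PS2]. The lower bound sharpens theirs, which loses a factor $qe^{D}$ for each forced zero.

From [PS2] we keep an elementary oscillation estimate, reproved in Lemma 2, and the idea of lowering the last nonzero letter of a word. From ergodic theory we use only three textbook facts about invariant probability measures $\mu$ on $\Sigma$ [W]:

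- $h(\mu)=\lim_n-\frac1n\sum_{w\in L_n}\mu[w]\log\mu[w]$;
- $h(\mu)$ is an affine function of $\mu$;
- $h(\mu)+\int\varphi\,d\mu\le p$.

Subtracting a constant from $\varphi$ changes neither theorem. **From now on we assume $\varphi(\mathbf 0)=0$**, so that $\gamma=p$.

## 2. Words and their energies

For a word $w$ of length $n$, let $w^\sharp\in A^{\mathbb Z}$ equal $w$ at the sites $0,\dots,n-1$ and $0$ elsewhere. The definition of $\Sigma$ gives
$$w\in L\iff s\preceq c_1\cdots c_{|s|}\ \text{ for every suffix $s$ of $w$}.\tag{1}$$
Indeed, the condition is clearly necessary, and it implies $w^\sharp\in\Sigma$.

Call a word $u$ *free* if $ub\in L$ for every $b\in L$. (These are the classical full words of β-expansions; see [BW].) Concatenations of free words are free.

**Lemma 1.**

(a) *If $a$ is a word, $d\neq0$ is a letter and $ad\in L$, then $a0$ is free.*

(b) *For $w\in L$ we have $\zeta(w)\le\bar z(|w|)$. Moreover $\zeta(c_1\cdots c_n)=z_n$.*

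*Proof.* (a) Let $b\in L$. A suffix of $a0b$ is either a suffix of $b$, or has the form $s0b$ with $s$ a suffix of $a$. In the second case $s0\prec sd\preceq c_1\cdots c_{|s|+1}$. So (1) gives $a0b\in L$.

(b) Let $k=\bar z(|w|)$. For $0\le j\le|w|$, the word $c_{j+1}\cdots c_{j+k+1}$ contains a nonzero letter, so it is $\succeq0^k1$. Together with $c_1\ge1$ and (1), this gives $w0^k1\in L$.

The word $c_1\cdots c_n0^kd$ with $d\ne0$ violates (1) when $k<z_n$. For $k=z_n$ and a suitable $d\neq0$ it is a prefix of $c$, and so lies in $L$. ∎

In particular the word $0$ is free, and for every $w\in L$,
$$[w]=[w0^{\zeta(w)}]\qquad\text{and}\qquad w0^{\zeta(w)+1}\text{ is free}.\tag{2}$$

Next we assign an energy to each word. Changing one coordinate at a time and using continuity, we get for all $x,y\in A^{\mathbb Z}$
$$|\varphi(T^ix)-\varphi(T^iy)|\le\sum_{j:\,x_j\ne y_j}\delta_{j-i}.\tag{3}$$
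Define
$$\Phi(w)=\sum_{i\in\mathbb Z}\varphi(T^iw^\sharp),\qquad \varepsilon_n=\sum_{k\in\mathbb Z}\min(|k|,n)\,\delta_k.$$
The first series converges absolutely, by (3) with $y=\mathbf 0$. By dominated convergence, $\varepsilon_n=o(n)$.

**Lemma 2.** *Let $u,v,w\in A^n$ and let $a,b$ be any words.*

(a) *Adding zeros at either end of a word does not change $\Phi$. Changing one letter changes $\Phi$ by at most $D$.*

(b) *If $x\in A^{\mathbb Z}$ and $x_0\cdots x_{n-1}=w$, then $|S_n\varphi(x)-\Phi(w)|\le2\varepsilon_n$.*

(c) $\Phi(avb)-\Phi(aub)\le\Phi(v)-\Phi(u)+5\varepsilon_n$.

*Proof.* Part (a) follows from the definition and (3). For the other parts, put $I=\{0,\dots,n-1\}$ and note that
$$\sum_{i\in I}\sum_{j\notin I}\delta_{j-i}=\sum_{i\notin I}\sum_{j\in I}\delta_{j-i}=\varepsilon_n .$$

For (b), apply (3) to the pair $x,w^\sharp$ for $i\in I$, and to the pair $w^\sharp,\mathbf 0$ for $i\notin I$.

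For (c), shift $(avb)^\sharp$ and $(aub)^\sharp$ so that $v$ and $u$ occupy $I$. The terms $i\notin I$ contribute at most $\varepsilon_n$ to the difference, by (3). The terms $i\in I$ contribute at most $\Phi(v)-\Phi(u)+4\varepsilon_n$, by (b). ∎

By (b) and the definition of pressure,
$$Z_n:=\sum_{w\in L_n}e^{\Phi(w)}=e^{np+o(n)}.\tag{4}$$

## 3. Two properties of equilibrium measures

Fix an equilibrium measure $\nu$, and put
$$R(w)=\nu[w]\,e^{-\Phi(w)}.$$

**Lemma 3** (replacement). *Let $u,v\in L_n$ be distinct. Suppose that $avb\in L$ implies $aub\in L$, for all words $a,b$. Then $R(v)\le e^{5\varepsilon_n}R(u)$.*

*Proof.* Put $K=e^{\Phi(v)-\Phi(u)+5\varepsilon_n}$. We must show that $\nu[v]\le K\nu[u]$.

Let $W(y)=e^{\Phi(y)}$ for $y\in L$, and $W(y)=0$ for all other words. By the hypothesis and Lemma 2(c), $W(avb)\le K\,W(aub)$ for all $a,b$.

For $0<t<1/K$, define a positive function $g$ on $A^n$ by
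$$g(v)=1+t,\qquad g(u)=1-tK,\qquad g=1\text{ otherwise}.$$
Then for all $a,b$,
$$\sum_{y\in A^n}W(ayb)\,g(y)\le\sum_{y\in A^n}W(ayb).$$
Now split each $y\in A^{kn}$ into blocks $y_1,\dots,y_k$ of length $n$. The last inequality lets us remove the factors $g(y_i)$ one at a time, giving
$$\sum_{y\in A^{kn}}W(y)\,g(y_1)\cdots g(y_k)\le Z_{kn}.$$
Restrict the sum to those $y$ with $\nu[y]>0$. By Jensen's inequality and the invariance of $\nu$,
$$\begin{aligned}
\log Z_{kn}&\ge\sum_y\nu[y]\log\frac{W(y)\,g(y_1)\cdots g(y_k)}{\nu[y]}\\
&=\sum_y\nu[y]\big(\Phi(y)-\log\nu[y]\big)+k\Big(\nu[v]\log(1+t)+\nu[u]\log(1-tK)\Big).
\end{aligned}$$
Divide by $kn$ and let $k\to\infty$. The left side tends to $p$. By Lemma 2(b), the sum in the last line contributes $\int\varphi\,d\nu+h(\nu)$, which also equals $p$. Hence
$$\nu[v]\log(1+t)+\nu[u]\log(1-tK)\le0.$$
Dividing by $t$ and letting $t\downarrow0$ gives $\nu[v]\le K\nu[u]$. ∎

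**Lemma 4.** *We have $p>0$ and $\nu\{\mathbf 0\}=0$.*

*Proof.* By (2), the word $10^{\ell-1}$ is free for some $\ell$. A concatenation of $j$ copies of this word and $k-j$ copies of $0^\ell$, in any order, lies in $L$. It has $\Phi\ge-jD$ by Lemma 2(a). So $Z_{k\ell}\ge(1+e^{-D})^k$, and $p>0$.

Let $\theta=\nu\{\mathbf 0\}$. Write $\nu=\theta\mu_0+(1-\theta)\mu$, where $\mu_0$ is the point mass at $\mathbf 0$ and $\mu$ is an invariant probability measure. Since entropy is affine,
$$p=(1-\theta)\Big(h(\mu)+\int\varphi\,d\mu\Big)\le(1-\theta)p.$$
Hence $\theta=0$. ∎

By invariance, it follows that
$$\alpha:=\nu\{x:x_0\ne0\}>0\qquad\text{and}\qquad\lim_{k\to\infty}\nu[0^k]=0.\tag{5}$$

## 4. Proof of the theorems

### Proof of Theorem B

**Step 1: two special kinds of words.** For $n\geq1$, let $F_n$ be the set of free words of length $n$, and put
$$M_n=\max\{R(v):v\in L_{n+1}\text{ starts with a nonzero letter}\},\qquad m_n=\min\{R(0u):u\in F_n\}.$$

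Any such $v$ can be replaced by any such $0u$. Indeed, if $avb\in L$, then $a0$ is free by Lemma 1(a), and $ub\in L$ because $u$ is free. Thus $a0ub\in L$. Lemma 3 now gives
$$M_n\le e^{5\varepsilon_{n+1}}m_n.$$

Summing $\nu[v]$ over all these $v$, and $\nu[0u]$ over all these $u$, gives
$$\alpha\le M_nZ_{n+1},\qquad m_n\sum_{u\in F_n}e^{\Phi(u)}\le1.$$

Changing the last nonzero letter of a word to $0$, and leaving $0^n$ fixed, maps $L_n$ into $F_n$ by Lemma 1(a). This map alters at most one letter, so it is at most $qn$-to-one and changes $\Phi$ by at most $D$. Hence $Z_n\le qne^{D}\sum_{u\in F_n}e^{\Phi(u)}$.

Combining these inequalities,
$$\frac{\alpha}{Z_{n+1}}\le M_n\le e^{5\varepsilon_{n+1}}m_n\le \frac{qn\,e^{D+5\varepsilon_{n+1}}}{Z_n}.$$
By (4) and (5),
$$M_n=e^{-np+o(n)}\qquad\text{and}\qquad m_n=e^{-np+o(n)}.\tag{6}$$

**Step 2: all words.** Let $w\in L_n$. Put $w'=w0^{\zeta(w)}$ and $N=|w'|=n+\zeta(w)$.

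By (2), the word $w'0$ is free. By invariance and Lemma 2(a),
$$\nu[w]\ge\nu[0w'0]\ge m_{N+1}\,e^{\Phi(w)}.$$

For the upper bound, split $[w]=[w']$ according to the nearest nonzero letter to the left of site $0$. Such a letter exists almost surely, by (5). Using invariance and Lemma 2(a) again,
$$\nu[w]=\sum_{k\ge0}\sum_{d\ne0}\nu[d0^kw']\le q\,e^{\Phi(w)+D}\sum_{k\ge0}M_{N+k}.$$

We have shown that
$$m_{N+1}\le R(w)\le qe^D\sum_{j\ge N}M_j.$$
Both bounds depend on $w$ only through $N$. By (6) and $p>0$, both are $e^{-Np+o(N)}$; for the upper one, compare with a geometric series. Therefore
$$\log\nu[w]=\Phi(w)-Np+o(N),$$
uniformly in $w$. By Lemma 2(b), we may replace $\Phi(w)$ by $S_n\varphi(x)$ for any $x\in[w]$, with an error of at most $2\varepsilon_n=o(n)$. Since $N=n+\zeta(w)\ge n$ and $\gamma=p>0$, this is Theorem B. ∎

### Proof of Theorem A

Suppose that $\bar z(n)=o(n)$. By Lemma 1(b), $\zeta(w)=o(n)$ uniformly over $w\in L_n$. Theorem B then says that $\nu$ is weak Gibbs for $\varphi-p$. This proves part 1.

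Conversely, suppose that $\nu$ is weak Gibbs for $\varphi-p$. Apply Theorem B to $w=c_1\cdots c_n$, for which $\zeta(w)=z_n$. This gives
$$\gamma z_n\le o(n)+\eta_n(n+z_n).$$
Since $\gamma>0$ and $\eta_n\to0$, we get $z_n=o(n)$. Hence $\bar z(n)=\max_{k\le n}z_k=o(n)$. This is the contrapositive of part 2. ∎

## References

[BW] Y. Bugeaud and B.-W. Wang, *Distribution of full cylinders and the Diophantine properties of the orbits in β-expansions*, J. Fractal Geom. 1 (2014), 221–241.

[CTY] V. Climenhaga, D. J. Thompson and K. Yamamoto, *Large deviations for systems with non-uniform structure*, Trans. Amer. Math. Soc. 369 (2017).

[GP] F. García-Ramos and R. Pavlov, *Extender sets and measures of maximal entropy for subshifts*, J. London Math. Soc. 100 (2019); arXiv:1808.09486.

[H] C. E. Hedges, *Bounds for equilibrium states on amenable group subshifts*, arXiv:2401.13878.

[M] T. Meyerovitch, *Gibbs and equilibrium measures for some families of subshifts*, Ergodic Theory Dynam. Systems 33 (2013); arXiv:0903.1426.

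[Pa] W. Parry, *On the β-expansions of real numbers*, Acta Math. Acad. Sci. Hungar. 11 (1960), 401–416.

[PS1] C.-E. Pfister and W. G. Sullivan, *Asymptotic decoupling and weak Gibbs measures for finite alphabet shift spaces*, Nonlinearity 33 (2020).

[PS2] C.-E. Pfister and W. G. Sullivan, *Equilibrium measures of the natural extension of β-shifts*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2011.07259.

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982, Chapters 4, 8 and 9.

[Y] M. Yamashita, *Weak Gibbs measures for the natural extension of (κ/β, β)-shifts*, arXiv:2509.25621.
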